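\documentclass[10pt,a4paper]{article}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cnt}[thm]{Construction}
\newtheorem{xmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}
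\newcommand{\PL}{\mathit{PreLie}}
\newcommand{\FMP}{\mathrm{FMP}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\LG}{\mathrm{L}\Gamma}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\mathbb{T}}

\title{\bf On the deformation problems governed by $\PL$ algebras with divided symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Lurie--Pridham theorem for $\PL$-algebras over a field of arbitrary characteristic. We call a formal moduli problem affine when its loop group is equipped with a simply transitive affine action on a formal vector space. We prove that affine formal moduli problems are equivalent to algebras over the derived extension of the monad $\Gamma(\PL,-)$. As an application, the Deligne groupoid of a non-negatively graded dg $\Gamma\PL$-algebra extends to a formal moduli problem on simplicial Artinian rings. In positive characteristic we determine the complete local Noetherian simplicial rings with bounded homotopy which these algebras govern. They are exactly the derived complete intersections.
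\end{abstract}

\section*{Introduction}

In this paper we determine which deformation problems are governed by $\PL$-algebras with divided symmetries.

B.~Fresse \cite{Fre} associated to a connected operad $P$ a monad $\Gamma(P,-)$, built from invariant tensors. A.~Cesaro \cite{Ces} described the algebras over $\Gamma(\PL,-)$ by generating operations and relations, with deformation theory as his motivation. M.~Verstraete \cite{Ver1,Ver2} used these operations to define a gauge group and a Deligne groupoid in positive characteristic, extending the $\PL$ deformation theory of \cite{DSV}.

In characteristic zero, the theorem of Lurie \cite{DAGX} and Pridham \cite{Pri} identifies dg $Lie$-algebras with formal moduli problems. In characteristic $p$, adding divided symmetries to the $Lie$ operad does not repair this theorem. Brantner and Mathew \cite{BM} showed that the correct objects are partition Lie algebras, whose monad involves the equivariant topology of partition complexes and does not preserve discrete objects in any degree. One may expect a similar correction to be necessary for the $\PL$ operad. We prove that none is needed.

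To be explicit, let $k$ be a field and $X$ a formal moduli problem over $k$. Its loop space $\Omega X$ is a derived formal group. We write $\g_X$ for the tangent complex of $\Omega X$, $U_X$ for its algebra of distributions and $I_X$ for the augmentation ideal of $U_X$. An \emph{affine structure} on $X$ is a right $U_X$-module $V$ with a module map $I_X\to V$ such that the composite $\g_X\to I_X\to V$ is an equivalence. This amounts to a simply transitive affine action of $\Omega X$ on the formal neighbourhood of $0$ in $V$. We obtain the following theorem.

\begin{customthm}{A}[Theorem \ref{thmA}]
Let $k$ be any field. The monad $\Gamma(\PL,-)$ has a unique extension to a derived monad $\T$ on complexes of vector spaces. The functor $X\mapsto\g_X$ induces an equivalence between the $\infty$-category of formal moduli problems with an affine structure and the $\infty$-category of $\T$-algebras.
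\end{customthm}

Here ``derived'' means that $\T$ preserves sifted colimits and is computed by applying $\Gamma(\PL,-)$ levelwise to cosimplicial vector spaces (Definition \ref{dfnDerived}). We use this equivalence to integrate differential graded algebras.

\begin{customthm}{B}[Theorem \ref{thmB}]
To a dg $\Gamma\PL$-algebra $L$ concentrated in degrees $\geq0$ one can associate, functorially, an affine formal moduli problem $X_L$ with $\g_{X_L}\simeq L$. For an ordinary Artinian local algebra $R$, the space $X_L(R)$ is the Deligne groupoid of $L\otimes\m_R$. Quasi-isomorphisms induce equivalences of formal moduli problems.
\end{customthm}

We then ask which singularities occur. The answer in positive characteristic is very restrictive, and has no counterpart in characteristic zero (Example \ref{xmpZero}).

\begin{customthm}{C}[Theorem \ref{thmC}]
Assume that $k$ has characteristic $p>0$. Let $R$ be a complete local Noetherian simplicial $k$-algebra with residue field $k$, such that $\pi_iR=0$ for $i\gg0$. The following are equivalent:
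\begin{enumerate}
\item $\Spf R$ admits an affine structure;
\item $\Spf R\simeq X_L$ for a dg $\Gamma\PL$-algebra $L$;
\item $R$ is a derived quotient of $k[[x_1,\ldots,x_n]]$ by finitely many elements.
\end{enumerate}
In particular, an ordinary ring satisfies (1) if and only if it is a complete intersection.
\end{customthm}

The relation between $\PL$-algebras and affine structures on Lie groups is classical, see \cite{Bur}. In characteristic zero, Calaque, Campos and Nuiten \cite{CCN} identify dg $\PL$-algebras with formal moduli problems parametrized by permutative algebras. Le Grignou and Roca i Lucio \cite{LR} treat such problems in positive characteristic after replacing the permutative operad by a resolution with free symmetric group actions. Divided power Koszul duality for general operads is developed in \cite{BCN}. Theorem A concerns moduli problems parametrized by simplicial commutative rings, and its monad is the unresolved monad of \cite{Ces}.

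Our proofs use several known ideas. The decomposition of a free $\PL$-algebra into a root and its branches goes back to \cite{CL,OG}. We use loop groups and distributions as in \cite{GR}, and cosimplicial groups as in \cite{Pri}. The proof of Theorem C uses homotopy operations in the manner of J.~Turner \cite{Tur}, who obtains the conclusion (3) from the vanishing of Andr\'e--Quillen homology in large degrees. We assume no such vanishing, and use a finiteness argument of Gulliksen \cite{Gul} instead.

\section*{Contents}
Section 1 collects the results on formal moduli problems and on $\Gamma\PL$-algebras which we need. We study distributions in section 2 and define affine structures in section 3. In section 4 we compute the free affine formal moduli problem and prove Theorem A. We prove Theorem B in section 5 and Theorem C in section 6. Examples are given in section 7.

\section{Formal moduli problems and $\Gamma\PL$-algebras}

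This section fixes notation and states the results which we take from the literature. We write $\Mod_k$ for the derived $\infty$-category of $k$. Complexes are graded cohomologically, and $\pi_i=H^{-i}$. A complex \emph{lies in degrees $\geq j$} if its cohomology vanishes in degrees $<j$. It has \emph{finite type} if each cohomology group is finite-dimensional. Limits, colimits and tensor products are derived, and $(-)^\vee$ denotes the $k$-linear dual.

\subsection{Formal moduli problems}
A \emph{ring} is an augmented simplicial commutative $k$-algebra $A$, with augmentation ideal $\m_A$. It is \emph{Artinian} if $\pi_0A$ is local and $\pi_*A$ is finite-dimensional. It is \emph{connected} if $\pi_0A=k$. It is \emph{complete local Noetherian} if $\pi_0A$ is so and each $\pi_iA$ is a finitely generated $\pi_0A$-module. We write $\LSym(N)$ for the free ring on a connective complex $N$, and we set
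\[\cot(A)=k\otimes_AL_{A/k},\qquad \Br A=k\otimes_Ak.\]

We use the Hurewicz theorem for the cotangent complex \cite[Prop.~25.3.6.1]{SAG} in the following form.

\begin{prp}\label{prpHur}
Let $A'\to A$ be a map of rings whose cofibre $Q$ is $j$-connective, with $j\geq1$. Then the cofibre of $\cot(A')\to\cot(A)$ is $j$-connective, and its $\pi_j$ is naturally $k\otimes_{\pi_0A'}\pi_jQ$. In particular, $\cot$ detects equivalences between connected rings.
\end{prp}

\begin{dfn}
A \emph{formal moduli problem} is a functor $X$ from Artinian rings to spaces such that $X(k)$ is contractible and $X$ preserves the pullbacks $A\times_{A''}A'$ in which both maps to $A''$ are surjective on $\pi_0$. These functors form an $\infty$-category $\FMP$.
\end{dfn}

The tangent complex $T_X$ is characterized by $X(k\oplus N)\simeq\Omega^\infty(T_X\otimes N)$ for $N$ perfect and connective. We set $\g_X=T_X[-1]=T_{\Omega X}$. A ring $R$ defines the formal moduli problem $\Spf R=\Map(R,-)$. We have $T_{\Spf R}=\cot(R)^\vee$ and $\Omega\Spf R=\Spf\Br R$. A complex $V$ defines the \emph{formal vector space} $\widehat V(A)=\Omega^\infty(V\otimes\m_A)$, whose tangent complex is $V$.

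\begin{thm}[Brantner, Mathew {\cite[\S1.2]{BM}}]\label{thmBM}
\begin{enumerate}
\item The $\infty$-category $\FMP$ is presentable. The functor $X\mapsto T_X$ is conservative and preserves limits and sifted colimits.
\item The functor $\Spf$ is an anti-equivalence from complete local Noetherian rings to formal moduli problems $X$ such that $\g_X$ has finite type and lies in degrees $\geq1$.
\end{enumerate}
\end{thm}

By (1), finite products commute with sifted colimits in $\FMP$, and $V\mapsto\widehat V$ preserves sifted colimits. We write $\Fr$ for the left adjoint of $X\mapsto\g_X$. If $K$ is perfect and lies in degrees $\geq1$, then $\Fr K=\Spf(k\oplus K^\vee[-1])$.

\subsection{Derived functors}
\begin{dfn}\label{dfnDerived}
An endofunctor $F$ of $\Mod_k$ is \emph{derived} if it preserves sifted colimits, takes vector spaces to vector spaces, and satisfies $F(\Tot V^\bullet)\simeq\Tot F(V^\bullet)$ for every cosimplicial vector space $V^\bullet$.
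\end{dfn}

Totalization of cosimplicial vector spaces commutes with tensor products and filtered colimits. Hence derived functors are stable under composition, tensor products and filtered colimits.

\begin{lmm}\label{lmmUnique}
Restriction to vector spaces is fully faithful on derived functors. Hence a monad on vector spaces has at most one extension to a derived monad.
\end{lmm}
\begin{proof}
A functor preserving sifted colimits is left Kan extended from the perfect complexes in degrees $\geq0$, see \cite[\S3]{BM}. Such a complex is the totalization of a cosimplicial finite-dimensional vector space. On these complexes, a derived functor is therefore right Kan extended from finite-dimensional vector spaces. This proves the first assertion. The second follows because restriction is compatible with composition.
\end{proof}

\subsection{$\Gamma\PL$-algebras}
Let $V$ be a vector space and $\Gamma(V)=\bigoplus_n(V^{\otimes n})^{\mathbb S_n}$ its divided power algebra. For an ordinary Artinian ring $R$ and $b\in V\otimes\m_R$, we set $\gamma(b)=\sum_nb^{[n]}\in\Gamma(V)\otimes R$, where $b^{[n]}=b^{\otimes n}$.

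\begin{thm}[Cesaro {\cite[Theorem B and \S5.2]{Ces}}]\label{thmCes}
\begin{enumerate}
\item A $\Gamma\PL$-algebra structure on $V$ is equivalent to a linear map $V\otimes\Gamma(V)\to V$, written $x\otimes\xi\mapsto x\cdot\xi$, such that $x\cdot1=x$ and
\begin{equation}\label{eqBrace}
(x\cdot\gamma(a))\cdot\gamma(b)=x\cdot\gamma(a\circ b),\qquad\text{where }a\circ b=a\cdot\gamma(b)+b,
\end{equation}
for all $R$ and all $a,b\in V\otimes\m_R$.
\item Put $P_0(W)=0$ and $P_{j+1}(W)=W\otimes\Gamma(P_j(W))$. Iterating the operation of (1) gives an isomorphism $\colim_jP_j(W)\cong\Gamma(\PL,W)$.
\end{enumerate}
\end{thm}

We have put the statement in generating form. The corolla operations of \cite{Ces} are
\[\{x;y_1,\ldots,y_n\}_{r_1,\ldots,r_n}=x\cdot\big(y_1^{[r_1]}\cdots y_n^{[r_n]}\big).\]
Relations (1)--(5) of \cite[Theorem B]{Ces} say that they define a linear map on $V\otimes\Gamma(V)$, and relation (6) says that $x\cdot1=x$. Relation (7), in its reduced form, is obtained from \eqref{eqBrace} by taking $a=\sum s_iy_i$ and $b=\sum t_jz_j$ and comparing the coefficients of monomials in $s$ and $t$. Assertion (2) is the normal form of \cite{Ces}: the space $P_j(W)$ corresponds to the decorated trees with at most $j$ levels.

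\section{Distributions}

We define the coalgebra of distributions of a formal moduli problem, and compute it for a formal vector space. We then pass to loop groups.

\subsection{The functor $\Dist$}
\begin{lmm}\label{lmmDist}
There is a colimit-preserving functor $\Dist$ from $\FMP$ to coaugmented $E_\infty$-coalgebras in $\Mod_k$, with $\Dist(\Spf A)=A^\vee$ for $A$ Artinian. It takes finite products to tensor products. Its reduced part is left adjoint to $V\mapsto\widehat V$.
\end{lmm}
\begin{proof}
The $\infty$-category $\FMP$ is the localization of the $\infty$-category of all functors on Artinian rings which makes $\Spf k$ initial and turns the specified pullbacks of rings into pushouts. The functor $A\mapsto A^\vee$ takes $k$ to the initial object and these pullbacks to pushouts. It therefore extends to $\FMP$. The adjunction follows from $\Map(\m_A^\vee,V)=\widehat V(A)$.

Every $X$ is the colimit of the $\Spf A$ mapping to it. The indexing $\infty$-category has finite coproducts, given by $A\times_kA'$, so it is sifted. It is thus enough to check the assertion on products for $\Spf A\times\Spf A'=\Spf(A\otimes A')$, where it is clear.
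\end{proof}

If $B$ is a connected ring of finite type, then its truncations are Artinian and $\Spf B=\colim_n\Spf\tau_{\leq n}B$. Hence $\Dist(\Spf B)=B^\vee$, and $\Spf B$ determines $B$.

\begin{dfn}
We set $\LG(V)=\Dist(\widehat V)$.
\end{dfn}

\begin{lmm}\label{lmmLG}
The functor $\LG$ is derived. Its value on a vector space $V$ is $\Gamma(V)$, and the distribution attached to a point $b\in V\otimes\m_R$ is $\gamma(b)$.
\end{lmm}
\begin{proof}
The functor $\LG$ preserves sifted colimits. Let $V$ be perfect in degrees $\geq0$, and put $N=V^\vee$, so that $\widehat V=\Spf\LSym(N)$. Let $\LSym^{<r}(N)$ be the Artinian ring obtained by killing the weights $\geq r$. We claim that
\[\widehat V\simeq\colim_r\Spf\LSym^{<r}(N).\]
The tower for $N\oplus N'$ is interleaved with the tensor product of the towers for $N$ and $N'$, so we may assume $N=k[i]$. If $i\geq1$, the part of weight $\geq r$ is $r$-connective, and the claim follows because Artinian rings are truncated. If $i=0$, a point of $\Spf k[x]/(x^r)$ is an element $x$ of $\m_A$ with a nullhomotopy of $x^r$. The transition maps multiply the nullhomotopy by $x$, which is nilpotent on $\pi_*A$. The spaces of nullhomotopies thus have a contractible colimit, and the claim follows.

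We obtain $\LG(V)\simeq\bigoplus_n\LSym^n(N)^\vee$, naturally in $V$. For a vector space $V$ this is $\Gamma(V)$, and evaluation at $b$ is $\gamma(b)$. The functor $\LSym^n$ is computed levelwise on simplicial vector spaces. Dually, $\LG(\Tot V^\bullet)\simeq\Tot\Gamma(V^\bullet)$ when the normalized complex of $V^\bullet$ is finite-dimensional. Every cosimplicial vector space is a filtered union of such objects.
\end{proof}

\begin{lmm}\label{lmmConn}
Let $f:S\to T$ be a map of complexes lying in degrees $\geq1$. If the cofibre of $f$ lies in degrees $\geq j$, with $j\geq1$, then so does the cofibre of $\LG(f)$.
\end{lmm}
\begin{proof}
A complex $M$ in degrees $\geq n\geq1$ is represented by a cosimplicial vector space which vanishes in cosimplicial degrees $<n$. So the reduced part of $\LG(M)$ lies in degrees $\geq n$. As $k$ is a field, $f$ is the direct sum of an identity map $S'\to S'$ and a zero map $S''\to T''$, with $S''$ in degrees $\geq j+1$ and $T''$ in degrees $\geq j$. The result follows since $\LG$ takes direct sums to tensor products.
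\end{proof}

\subsection{The algebra $U_X$}
\begin{dfn}
We set $U_X=\Dist(\Omega X)$. It is an augmented associative algebra in $\Mod_k$, and we write $I_X$ for its augmentation ideal. The adjunction of Lemma \ref{lmmDist} gives a map $\eta:\Omega X\to\widehat{I_X}$, whose tangent map we denote by $\iota:\g_X\to I_X$.
\end{dfn}

If $U_X$ is concentrated in degree $0$ and $R$ is an ordinary Artinian ring, then $g\mapsto1+\eta(g)$ is a homomorphism from $\Omega X(R)$ to the units of $U_X\otimes R$.

\begin{lmm}\label{lmmU}
The functor $X\mapsto U_X$ preserves colimits. The algebra $U_{\Fr K}$ is the tensor algebra on $K$, so that $\iota$ induces an equivalence $K\otimes U_{\Fr K}\simeq I_{\Fr K}$.
\end{lmm}
\begin{proof}
The functor $\Omega$ from $\FMP$ to monoids in $\FMP$ has a left adjoint, the realization of the bar construction. By Theorem \ref{thmBM}, the two functors act on tangent complexes by inverse shifts, and the unit and counit are equivalences. So $\Omega$ is an equivalence.

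The monoidal left adjoint $\Dist$ induces a left adjoint from monoids to augmented algebras. Its right adjoint takes an algebra with augmentation ideal $I$ to a monoid with underlying object $\widehat I$. Hence $X\mapsto U_X$ has a right adjoint $\Theta$, and $\g_{\Theta(B)}$ is the augmentation ideal of $B$. Composing left adjoints gives the second assertion.
\end{proof}

\section{Affine structures}

We define the $\infty$-category of affine formal moduli problems inside a larger $\infty$-category, in which colimits are easy to compute.

\begin{dfn}
A \emph{cocycle} is a triple $Z=(X_Z,V_Z,c_Z)$, where $X_Z$ is a formal moduli problem, $V_Z$ is a right $U_{X_Z}$-module and $c_Z:I_{X_Z}\to V_Z$ is a module map. We write $\g_Z$, $U_Z$ and $I_Z$ for the objects attached to $X_Z$, and $\Phi_Z$ for the fibre of $c_Z\iota:\g_Z\to V_Z$. The cocycle is \emph{affine} if $\Phi_Z=0$.
\end{dfn}

To define morphisms, let $\mathcal M$ be the $\infty$-category of pairs $(B,V)$ formed by an augmented algebra and a right module. Consider the arrows of $\mathcal M$ which are equivalences on the algebra. The $\infty$-category $\mathcal Z$ of cocycles is the pullback of the source functor on these arrows along $X\mapsto(U_X,I_X)$. We write $\Aff\subset\mathcal Z$ for the full subcategory of affine objects.

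\begin{lmm}\label{lmmColim}
The $\infty$-category $\mathcal Z$ is presentable. The colimit $Z$ of a diagram $(Z_i)$ is given by
\[X_Z=\colim X_{Z_i},\qquad V_Z=\colim V_{Z_i}\otimes_{U_{Z_i}}U_Z.\]
The functors $Z\mapsto X_Z$ and $Z\mapsto V_Z$ preserve limits and sifted colimits. Hence $\Aff$ is closed under limits and sifted colimits.
\end{lmm}
\begin{proof}
Let $B$ be an augmented algebra with augmentation ideal $I$. Its cotangent complex is the fibre of $B\otimes B\to B$, see \cite[Thm.~7.3.5.1]{HA}, and tensoring on the left with $k$ over $B$ gives $I$. Thus $B\mapsto(B,I)$ is left adjoint to the functor which takes $(B,V)$ to the square-zero extension $B\oplus V$, where $B$ acts on the left of $V$ through the augmentation. By Lemma \ref{lmmU}, the functor $X\mapsto(U_X,I_X)$ preserves colimits.

So $\mathcal Z$ is a pullback of presentable $\infty$-categories along colimit-preserving functors, and its colimits are computed in $\FMP$ and in $\mathcal M$. Sifted colimits in $\mathcal M$ are computed on underlying complexes. Finally, $Z\mapsto X_Z$ and $Z\mapsto V_Z$ have the left adjoints $X\mapsto(X,I_X,\mathrm{id})$ and $W\mapsto(*,W,0)$.
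\end{proof}

\begin{prp}\label{prpPBW}
For $Z$ affine, the map $\widehat{c_Z}\circ\eta:\Omega X_Z\to\widehat{V_Z}$ is an equivalence. It induces an equivalence of complexes $U_Z\simeq\LG(V_Z)$, natural in $Z$.
\end{prp}
\begin{proof}
The tangent map is $c_Z\iota$. We apply Theorem \ref{thmBM} and then the functor $\Dist$.
\end{proof}

The map of Proposition \ref{prpPBW} is the orbit map of $0$ for the affine action $v\mapsto v\cdot(1+\eta(g))+c_Z(\eta(g))$. This explains the terminology.

\section{The equivalence between affine formal moduli problems and derived $\Gamma\PL$-algebras}

We construct the free affine object by attaching cells. We then show that it is given by rooted trees, and identify the resulting monad.

\subsection{The free affine object}
For a complex $K$, let $C(K)$ be the cocycle $(\Fr K,0,0)$. A map $C(K)\to Z$ is a map $\Fr K\to X_Z$ with a nullhomotopy of the module map $I_{\Fr K}\to V_Z$. By Lemma \ref{lmmU} we get
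\[\Map(C(K),Z)\simeq\Map(K,\Phi_Z).\]

\begin{cnt}\label{cntCells}
Let $W$ be a complex. We put $Y_0=(*,W,0)$. Given $Y_m$ and a map $K_m\to\Phi_{Y_m}$, we define $Y_{m+1}$ as the pushout of $Y_m\leftarrow C(K_m)\to0$. We write $X_m,\g_m,V_m,\Phi_m$ for the objects attached to $Y_m$. Lemma \ref{lmmColim} gives
\[X_{m+1}=X_m\amalg_{\Fr K_m}*,\qquad V_m=W\otimes U_{X_m}.\]
The composite $K_m\to\Phi_m\to\Phi_{m+1}$ is null.
\end{cnt}

\begin{prp}\label{prpFree}
The functor $\Aff\to\Mod_k$, $Z\mapsto V_Z$, is monadic, and its monad $\T$ preserves sifted colimits. If $Y$ is the free affine object on $W$, then the action map $W\otimes U_Y\to V_Y=\T W$ is an equivalence.
\end{prp}
\begin{proof}
For $Z$ affine, the space $\Map(C(K),Z)$ is contractible. Hence, for any choices in Construction \ref{cntCells}, the object $Y=\colim Y_m$ satisfies $\Map(Y,Z)\simeq\Map(W,V_Z)$ and $V_Y=W\otimes U_Y$. If every cohomology class of each $\Phi_m$ dies at a later stage, then $Y$ is affine, and so it is free on $W$. This holds when we take $K_m=\Phi_m$.

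The functor $Z\mapsto V_Z\simeq\g_Z$ on $\Aff$ thus has a left adjoint. It is conservative by Theorem \ref{thmBM}, and it preserves sifted colimits by Lemma \ref{lmmColim}. We conclude by the Barr--Beck--Lurie theorem \cite[Thm.~4.7.3.5]{HA}.
\end{proof}

The next estimate provides the convergence which we need.

\begin{lmm}\label{lmmCocon}
If $W$ is perfect and lies in degrees $\geq1$, then $\T W$ lies in degrees $\geq1$.
\end{lmm}
\begin{proof}
We use Construction \ref{cntCells} with $K_m=\tau^{\leq m+2}\Phi_m$. Every class eventually dies, so $\T W=\colim V_m$. We prove by induction that $X_m=\Spf A_m$ with $A_m$ Artinian, and that $H^1(\g_m)\to H^1(V_m)$ is injective. This is clear for $m=0$.

Assume the statement for $m$. The complex $U_{X_m}=(\Br A_m)^\vee$ has finite type, lies in degrees $\geq0$ and has $H^0=k$. So $V_m$ has finite type and lies in degrees $\geq1$, with $H^1(V_m)=H^1(W)$. The complex $\g_m$ also has finite type and lies in degrees $\geq1$. By injectivity, $\Phi_m$ lies in degrees $\geq2$. Hence $K_m$ is perfect, and $\Fr K_m=\Spf(k\oplus N)$ with $N=K_m^\vee[-1]$ a $1$-connective complex. It follows that $X_{m+1}=\Spf A_{m+1}$, where $A_{m+1}=A_m\times_{k\oplus N}k$ is Artinian.

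The cofibre of $A_{m+1}\to A_m$ is $N$. Proposition \ref{prpHur} gives an exact sequence
\[\pi_1\cot(A_m)\to\pi_1N\to\pi_0\cot(A_{m+1})\to\pi_0\cot(A_m)\to0,\]
whose first map is induced by $A_m\to k\oplus N$. Its dual is
\[0\to H^1(\g_m)\to H^1(\g_{m+1})\to H^2(\Phi_m)\to H^2(\g_m).\]
The kernel of the last map is the cokernel of the injection $H^1(\g_m)\to H^1(V_m)$. So $\dim H^1(\g_{m+1})=\dim H^1(W)$.

On the other hand, $H^1(V_m)\to H^1(V_{m+1})$ is an isomorphism, both groups being $H^1(W)$, and $H^2(\Phi_m)\to H^2(\Phi_{m+1})$ is zero. So the boundary map $H^1(V_{m+1})\to H^2(\Phi_{m+1})$ vanishes. Thus $H^1(\g_{m+1})\to H^1(V_{m+1})$ is surjective, and therefore bijective. This completes the induction. In particular, every $V_m$ lies in degrees $\geq1$.
\end{proof}

\subsection{Decomposition into rooted trees}
Propositions \ref{prpPBW} and \ref{prpFree} give a natural equivalence
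\[\beta:W\otimes\LG(\T W)\xrightarrow{\ \simeq\ }\T W.\]
We define functors on $\Mod_k$ by $P_0=0$ and $P_{j+1}(W)=W\otimes\LG(P_jW)$. They are derived, and they extend the functors of Theorem \ref{thmCes}. The map $P_0\to P_1$ induces maps $P_j\to P_{j+1}$. We have compatible natural maps $\varphi_j:P_j\to\T$, defined by $\varphi_{j+1}=\beta\circ(W\otimes\LG(\varphi_j))$.

\begin{prp}\label{prpTrees}
The map $\varphi:\colim_jP_j\to\T$ is an equivalence. In particular, $\T$ is derived.
\end{prp}
\begin{proof}
Both functors preserve sifted colimits. Every complex is obtained from perfect complexes in degrees $\geq1$ by geometric realizations and filtered colimits. So we may assume that $W$ is perfect and lies in degrees $\geq1$.

The complexes $P_jW$ then lie in degrees $\geq1$, and so does $\T W$ by Lemma \ref{lmmCocon}. In particular, the cofibre of $\varphi_0$ lies in degrees $\geq1$. If the cofibre of $\varphi_j$ lies in degrees $\geq j+1$, then so does that of $\LG(\varphi_j)$, by Lemma \ref{lmmConn}. Tensoring with $W$, we find that the cofibre of $\varphi_{j+1}$ lies in degrees $\geq j+2$. The colimit of these cofibres is zero.
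\end{proof}

\subsection{Identification of the monad}
\begin{lmm}\label{lmmDiscrete}
Let $Z$ be an affine object such that $V=V_Z$ is a vector space. The action of $U_Z\cong\Gamma(V)$ makes $V$ a $\Gamma\PL$-algebra, naturally in $Z$. For an ordinary Artinian ring $R$, the space $X_Z(R)$ is naturally the classifying space of the group $(V\otimes\m_R,\circ)$.
\end{lmm}
\begin{proof}
By Proposition \ref{prpPBW}, the space $\Omega X_Z(R)$ is discrete, and $g\mapsto c_Z(\eta(g))$ is a bijection onto $V\otimes\m_R$. Let $g_b$ be the element which corresponds to $b$. Lemma \ref{lmmLG} shows that $1+\eta(g_b)=\gamma(b)$ under the identification $U_Z\cong\Gamma(V)$. In the algebra $U_Z\otimes R$ we have
\[\eta(g_ag_b)=\eta(g_a)\,(1+\eta(g_b))+\eta(g_b).\]
Applying the module map $c_Z$ gives $g_ag_b=g_{a\circ b}$. The associativity of the action of $U_Z$ on $V$ now yields \eqref{eqBrace}, and we apply Theorem \ref{thmCes}.

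The spaces $X_Z(k\oplus k[n])=\Omega^\infty(V[n+1])$ are connected, and simply connected for $n\geq1$. By induction on the length of $R$, the space $X_Z(R)$ is connected. This proves the last assertion.
\end{proof}

\begin{thm}\label{thmA}
The monad $\T$ is the unique derived monad which extends $\Gamma(\PL,-)$. The functor $Z\mapsto V_Z\simeq\g_Z$ induces an equivalence from $\Aff$ to the $\infty$-category of $\T$-algebras.
\end{thm}
\begin{proof}
By Proposition \ref{prpTrees}, the monad $\T$ restricts to vector spaces. By Proposition \ref{prpFree}, the algebras over this restriction are the affine objects considered in Lemma \ref{lmmDiscrete}. That lemma therefore gives a morphism of monads $\psi:\Gamma(\PL,-)\to\T$ on vector spaces.

For a vector space $W$, the map $\psi_W$ is a morphism of $\Gamma\PL$-algebras which is the identity on $W$. By construction, the operation of $\T W$ restricts to $\beta$ on $W\otimes\Gamma(\T W)$. By induction on $j$, the composite of $\psi_W$ with the map $P_j(W)\to\Gamma(\PL,W)$ of Theorem \ref{thmCes} is $\varphi_j$. Theorem \ref{thmCes}(2) and Proposition \ref{prpTrees} show that $\psi_W$ is an isomorphism. Uniqueness follows from Lemma \ref{lmmUnique}, and the equivalence from Proposition \ref{prpFree}.
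\end{proof}

\begin{rmk}
In particular, $\Gamma\PL$-algebras form the full subcategory of $\Aff$ on the objects whose complex is concentrated in degree $0$. This is a form of Lie's third theorem which is valid in every characteristic. Moreover, for every $\T$-algebra $V$ the shift $V[1]$ is the tangent complex of a formal moduli problem, and hence is naturally a partition Lie algebra.
\end{rmk}

\section{Differential graded $\Gamma\PL$-algebras}

A dg $\Gamma\PL$-algebra is an algebra over the monad $\Gamma(\PL,-)$ on the ordinary category of cochain complexes, see \cite{Ver1}. This monad does not preserve quasi-isomorphisms, so we pass through cosimplicial algebras.

Let $L$ be a dg $\Gamma\PL$-algebra concentrated in degrees $\geq0$, and let $R$ be an ordinary Artinian ring. The \emph{Deligne groupoid} of \cite{Ver1} has as objects the elements $\alpha\in L^1\otimes\m_R$ with $d\alpha+\{\alpha;\alpha\}_1=0$. Its morphisms $\alpha\to\alpha'$ are the elements $\mu\in L^0\otimes\m_R$ such that
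\begin{equation}\label{eqGauge}
\alpha'\cdot\gamma(\mu)=\alpha+\{\mu;\alpha\}_1-d\mu,
\end{equation}
and they are composed by the law $\circ$.

\begin{cnt}
Let $E_n$ be the exterior algebra on generators $e_0,\ldots,e_n$ of degree $-1$, with $de_i=1$. These form a cosimplicial commutative dg algebra. The product of $E_n$ is symmetric, so it induces a map $\Gamma(\PL,E_n\otimes L)\to E_n\otimes\Gamma(\PL,L)$. This makes $E_n\otimes L$ a dg $\Gamma\PL$-algebra. Its cocycles of degree $0$ form a $\Gamma\PL$-algebra $D^n(L)$.

By Theorem \ref{thmA}, we can regard $D^\bullet(L)$ as a cosimplicial object of $\Aff$. We define $X_L$ as its totalization.
\end{cnt}

\begin{thm}\label{thmB}
We have natural equivalences $\g_{X_L}\simeq L$. For an ordinary Artinian ring $R$, the space $X_L(R)$ is naturally equivalent to the Deligne groupoid. A quasi-isomorphism $L\to L'$ induces an equivalence $X_L\to X_{L'}$.
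\end{thm}
\begin{proof}
Put $u_i=e_i-e_0$, so that $du_i=0$. Every element of $D^n(L)$ can be written uniquely as $x-e_0\,dx$, with $x$ of degree $0$ in $\Lambda(u_1,\ldots,u_n)\otimes L$. Setting $e_0=0$ is therefore injective on $D^n(L)$, and it respects all the operations.

The normalized elements are those with $x=u_1\cdots u_n\otimes\ell$ and $\ell\in L^n$. The alternating sum of the cofaces of $u_1\cdots u_n=d(e_0\cdots e_n)$ is zero. After setting $e_0=0$, the only remaining term of the normalized differential comes from the zeroth coface of $-e_0\,dx$, and it is $\pm u_1\cdots u_{n+1}\otimes d\ell$. Hence $\g_{X_L}\simeq\Tot D^\bullet(L)\simeq L$. The assertion on quasi-isomorphisms follows from Theorem \ref{thmBM}.

Limits in $\FMP$ are computed pointwise. By Lemma \ref{lmmDiscrete} we have $X_L(R)=\Tot BG^\bullet$, where $G^n=(D^n(L)\otimes\m_R,\circ)$. This is the following groupoid. Its objects are the normalized elements $\omega\in G^1$ with $\omega_{02}=\omega_{12}\circ\omega_{01}$. Its morphisms $\omega\to\omega'$ are the elements $\mu\in G^0$ with $\omega'\circ\mu_0=\mu_1\circ\omega$. Subscripts indicate the images under the cosimplicial maps with the given vertices.

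A normalized element $\omega$ is given by some $\alpha\in L^1\otimes\m_R$, and
\[\omega_{ij}=(e_j-e_i)\alpha+e_ie_j\,d\alpha.\]
We set $e_0=0$. The operations $\{-;e_1\alpha\}_n$ vanish for $n\geq2$, because $e_1^2=0$. We obtain $\omega_{02}=e_2\alpha$ and
\[\omega_{12}\circ\omega_{01}=e_2\alpha+e_1e_2\,d\alpha+\{e_2\alpha;e_1\alpha\}_1=e_2\alpha+e_1e_2\big(d\alpha+\{\alpha;\alpha\}_1\big).\]
So the objects are the solutions of the Maurer--Cartan equation. An element of $G^0$ is given by some $\mu\in L^0\otimes\m_R$, with $\mu_i=\mu-e_i\,d\mu$. We get
\[\omega'\circ\mu_0=\mu+e_1\,\alpha'\cdot\gamma(\mu),\qquad\mu_1\circ\omega=\mu+e_1\big(\alpha-d\mu+\{\mu;\alpha\}_1\big).\]
The equality of these two elements is \eqref{eqGauge}.
\end{proof}

\section{Singularities in positive characteristic}

In this section $k$ has characteristic $p>0$. An affine structure on $\Spf R$ forces the ring $\Br R$ to be free. We show that this is incompatible with bounded homotopy, unless $R$ is a derived complete intersection.

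\subsection{Free rings and homotopy operations}
We call a connected ring \emph{free} if it is equivalent to $\LSym(N)$ for a $1$-connective complex $N$. The functor $\Br$ preserves pushouts, and $\Br\LSym(N)=\LSym(N[1])$.

\begin{lmm}\label{lmmSplit}
Let $f:B'\to B$ be a map of free connected rings which is injective on $\pi_*\cot$. Then $f$ has a retraction, and $B\otimes_{B'}k$ is free.
\end{lmm}
\begin{proof}
Write $B=\LSym(N)$ and choose a complement $N''\subset N$ to the image of $\cot(B')$. The map $B'\otimes\LSym(N'')\to B$ is an equivalence on $\cot$. It is therefore an equivalence, by Proposition \ref{prpHur}.
\end{proof}

For a ring $A$, the $A$-linear map $\m_A[1]\to\m_A[1]\otimes_Ak\simeq\m_{\Br A}$ induces the natural \emph{suspension} $\sigma:\pi_n\m_A\to\pi_{n+1}\Br A$. It vanishes on products of elements of $\pi_*\m_A$.

\begin{lmm}\label{lmmOps}
For $j\geq2$, the suspension of the ring $\LSym(k[j])$ is non-zero in infinitely many degrees.
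\end{lmm}
\begin{proof}
By the Dold--Thom theorem, $\pi_*\LSym(k[j])=H_*(K(\mathbb Z,j);k)$, and $\sigma$ is the homology suspension. Let $\iota_j$ be the fundamental class of $K(\mathbb Z,j)$. Consider the Steenrod operation $Q_m=P^{p^{m-1}}\cdots P^pP^1$, where $P^i$ means $Sq^{2i}$ if $p=2$. The cohomology suspension takes $Q_m\iota_{j+1}$ to $Q_m\iota_j$. The latter class is non-zero, because further cohomology suspensions take it to $Q_m\iota_2=\iota_2^{p^m}$. By duality, $\sigma$ is non-zero in degree $j+2(p^m-1)$ for every $m$.
\end{proof}

Let $E$ be a finite-dimensional vector space and put $\Lambda=\LSym(E[1])$. Its homotopy is the exterior algebra on $E$. Given a map of rings $\Lambda\to K$, we put $K'=K\otimes_\Lambda k$. The two maps from $K'$ to $K'\otimes_KK'\simeq K'\otimes\Br\Lambda$ are $z\mapsto z\otimes1$ and a coaction $\rho$. We call $z\in\pi_*K'$ \emph{primitive} if $\rho(z)=z\otimes1$.

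\begin{lmm}\label{lmmPrim}
If $\pi_*K$ is finite-dimensional, then so is the space of primitive elements of $\pi_*K'$.
\end{lmm}
\begin{proof}
The coaction is dual to the action of $\Ext^*_\Lambda(k,k)$ on $\Ext^*_\Lambda(K,k)=(\pi_*K')^\vee$. The algebra $\Ext^*_\Lambda(k,k)$ is a polynomial ring on $\dim E$ generators of degree $2$. The $\Lambda$-module $K$ is a finite extension of shifts of $k$, by its Postnikov tower. So $\Ext^*_\Lambda(K,k)$ is finitely generated. The space of primitive elements is dual to its space of indecomposable elements.
\end{proof}

\begin{prp}\label{prpCI}
Let $R$ be a complete local Noetherian ring with $\pi_iR=0$ for $i\gg0$. If $\Br R$ is free, then $\pi_i\cot(R)=0$ for all $i\geq2$.
\end{prp}
\begin{proof}
Minimal generators of the maximal ideal of $\pi_0R$ give a map $S=k[x_1,\ldots,x_n]\to R$. The ring $K=R\otimes_Sk$ is connected, and $\cot(K)=\tau_{\geq1}\cot(R)$. Its homotopy is finite-dimensional, because $\pi_*R$ is a finitely generated $\pi_0R$-module.

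Put $E=\pi_1K=\pi_1\cot(K)$, choose a map $\Lambda=\LSym(E[1])\to K$ which is the identity on $\pi_1$, and put $K'=K\otimes_\Lambda k$. Then $\cot(K')=\tau_{\geq2}\cot(R)$. We have
\[\Br K=\Br R\otimes_{\Br S}k,\qquad\Br K'=\Br K\otimes_{\Br\Lambda}k.\]
Two applications of Lemma \ref{lmmSplit} show that $\Br K'$ is free.

Suppose that $\cot(K')\neq0$, and let $j\geq2$ be the least integer with $\pi_j\cot(K')\neq0$. By Proposition \ref{prpHur}, the complex $\m_{K'}$ is $j$-connective and $\pi_jK'=\pi_j\cot(K')$. Choose $y\neq0$ in $\pi_jK'$ and regard it as a map of rings $y:\LSym(k[j])\to K'$. By Lemma \ref{lmmSplit}, the map $\Br(y):\LSym(k[j+1])\to\Br K'$ has a retraction. For $\theta\in\pi_*\LSym(k[j])$ of positive degree we have $\sigma(y_*\theta)=\Br(y)_*(\sigma\theta)$. By Lemma \ref{lmmOps}, the image of $y_*$ is therefore non-zero in infinitely many degrees.

We now show that $y$ is primitive. Since $\pi_iK'=0$ for $0<i<j$, we have $\rho(y)=y\otimes1+1\otimes w$, where $w$ is the image of $y$ under $K'\to\Br\Lambda$. Let $Q$ be the cofibre of $\Lambda\to K$. We have $Q\otimes_\Lambda k\simeq\m_{K'}$ and $\Lambda$ is connected, so $\pi_jQ\cong\pi_jK'$. Under this isomorphism, $w=\sigma(\partial y)$, where $\partial:\pi_jQ\to\pi_{j-1}\Lambda$ is the boundary map. If $j=2$, then $\partial y=0$, because $\pi_1\Lambda\to\pi_1K$ is injective. If $j\geq3$, then $\partial y$ is a sum of products of elements of $E$. In both cases $w=0$.

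A map of rings with source $\LSym(k[j])$ is determined up to homotopy by the image of the generator. Hence $\rho\circ y$ is homotopic to $y\otimes1$, and the whole image of $y_*$ consists of primitive elements. This contradicts Lemma \ref{lmmPrim}.
\end{proof}

\subsection{The classification}
For $f_1,\ldots,f_c$ in the maximal ideal of $k[[x]]=k[[x_1,\ldots,x_n]]$, we write $k[[x]]/\!/(f)$ for the derived quotient $k[[x]]\otimes_{k[y_1,\ldots,y_c]}k$, where $y_j\mapsto f_j$. Recall that a complete local Noetherian ring $R$ has this form if and only if $\pi_i\cot(R)=0$ for $i\geq2$. In that case, the $x_i$ can be taken to be any minimal generators of the maximal ideal of $\pi_0R$. Then $n=\dim\pi_0\cot(R)$, $c=\dim\pi_1\cot(R)$, and the $f_j$ have no linear term.

\begin{thm}\label{thmC}
Let $R$ be a complete local Noetherian ring with $\pi_iR=0$ for $i\gg0$. The following are equivalent:
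\begin{enumerate}
\item $\Spf R$ admits an affine structure;
\item $\Spf R\simeq X_L$ for a dg $\Gamma\PL$-algebra $L$;
\item $R\simeq k[[x]]/\!/(f)$ for some $f_1,\ldots,f_c$.
\end{enumerate}
\end{thm}
\begin{proof}
By construction, (2) implies (1).

Assume (1). The complex $V\simeq\g_{\Spf R}$ has finite type and lies in degrees $\geq1$, so $\widehat V=\Spf\LSym(V^\vee)$. Proposition \ref{prpPBW} gives $\Spf\Br R\simeq\Spf\LSym(V^\vee)$. Both rings are connected and of finite type, so $\Br R$ is free. Proposition \ref{prpCI} gives (3).

Assume (3), and write $f_j=\sum_wf_{j,w}w$, where $w$ runs over the monomials of degree $\geq2$. For each such $w$, choose a factorization $w=w'x_{i(w)}$. Let $L^1$ have a basis $(a_w)$ indexed by the monomials of degree $\geq1$. Let $L^2$ have a basis formed by elements $b_w$, for $\deg w\geq2$, and elements $h_1,\ldots,h_c$. We put
\[da_{x_i}=0,\qquad da_w=b_w+\sum_jf_{j,w}h_j,\qquad\{a_{w'};a_{x_{i(w)}}\}_1=-b_w\qquad(\deg w\geq2),\]
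and we let all other products of basis elements vanish. Every operation with three or more inputs lands in degree $\geq3$, where $L$ is zero. So $L=L^1\oplus L^2$ is a dg $\Gamma\PL$-algebra. We have $\dim H^1(L)=n$ and $\dim H^2(L)=c$.

By Theorems \ref{thmBM} and \ref{thmB}, we have $X_L=\Spf R'$, where $R'$ is a derived quotient of a power series ring in $n$ variables by $c$ elements. The Maurer--Cartan equation for $\sum t_wa_w$ reads
\[t_w=t_{w'}t_{x_{i(w)}},\qquad\sum_wf_{j,w}t_w=0.\]
Its solutions over an ordinary Artinian ring $A$ are the maps $\pi_0R\to A$. Theorem \ref{thmB} thus gives $\pi_0R'\cong\pi_0R$. Hence $R'\simeq k[[x]]/\!/(f')$, where $f'_1,\ldots,f'_c$ generate the same ideal as $f_1,\ldots,f_c$. Over a local ring, two generating families of a module which have the same length differ by an invertible matrix. So $R'\simeq R$, which proves (2).
\end{proof}

\section{Examples}

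We conclude with some consequences of the theorems and some limits to their scope.

\subsection{Associative, brace and convolution algebras}
Every dg associative algebra and every dg brace algebra is a dg $\Gamma\PL$-algebra. So is the convolution algebra of a connected dg cooperad and a dg operad, see \cite{Ces,Ver1}. When these algebras are concentrated in degrees $\geq0$, Theorem \ref{thmB} makes their shifts into partition Lie algebras. Theorem \ref{thmC} has the following consequence.

\begin{crl}
Assume that $k$ has characteristic $p>0$. Let $L$ be a dg $\Gamma\PL$-algebra of finite type, concentrated in degrees $\geq1$, and let $R_L$ be the ring which represents $X_L$. Then $R_L$ has bounded homotopy if and only if $H^i(L)=0$ for all $i\geq3$.
\end{crl}
\begin{proof}
We have $H^i(L)=(\pi_{i-1}\cot(R_L))^\vee$, and the rings $k[[x]]/\!/(f)$ have bounded homotopy.
\end{proof}

\begin{rmk}
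An affine structure is attached to the base point of a moduli problem. Twisting the differential of a dg $\PL$-algebra by a Maurer--Cartan element gives a dg $Lie$-algebra, but in general not a dg $\PL$-algebra. For a convolution algebra, our results therefore concern the neighbourhood of the trivial morphism. They make no assertion about the twisted Hochschild complex of an arbitrary algebra.
\end{rmk}

\subsection{Formal groups and fat points}
\begin{xmp}
Let $G$ be a one-dimensional formal group in characteristic $p$. If $BG$ has an affine structure, then Lemma \ref{lmmDiscrete} gives a coordinate in which the group law is $a\chi(b)+b$, for a homomorphism $\chi:G\to\widehat{\mathbb G}_m$. If $\chi$ is trivial, then $G$ is additive. Otherwise $G$ has height $1$. Thus a formal group of finite height $\geq2$ is not governed by a $\Gamma\PL$-algebra.
\end{xmp}

\begin{xmp}\label{xmpZero}
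Let $R=k[x,y]/(x,y)^2$. In characteristic $p$, Theorem \ref{thmC} shows that $\Spf R$ has no affine structure. The algebra $L$ in the proof of that theorem, applied to the equations $x^2,xy,y^2$, has the correct Deligne groupoid on ordinary rings. However, it governs the derived quotient by these three equations, which is not $R$.

In characteristic zero, $\Spf R$ corresponds under \cite{DAGX} to the free graded Lie algebra $\g$ on two generators of degree $1$, and $U_{\Spf R}$ is its enveloping algebra. The derivation which multiplies a homogeneous element by its degree is a bijective cocycle of $\g$ with values in the adjoint representation. It defines an affine structure on $\Spf R$. The hypothesis on the characteristic in Theorem \ref{thmC} is therefore necessary.
\end{xmp}

\begin{thebibliography}{99}
\bibitem{BCN} L.~Brantner, R.~Campos and J.~Nuiten. PD operads and explicit partition Lie algebras. arXiv:2104.03870.
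\bibitem{BM} L.~Brantner and A.~Mathew. Deformation theory and partition Lie algebras. arXiv:1904.07352.
\bibitem{Bur} D.~Burde. Left-symmetric algebras, or pre-Lie algebras in geometry and physics. \emph{Cent. Eur. J. Math.}, 4:323--357, 2006.
\bibitem{CCN} D.~Calaque, R.~Campos and J.~Nuiten. Moduli problems for operadic algebras. arXiv:1912.13495.
\bibitem{Ces} A.~Cesaro. On PreLie algebras with divided symmetries. arXiv:1509.05599.
\bibitem{CL} F.~Chapoton and M.~Livernet. Pre-Lie algebras and the rooted trees operad. \emph{Internat. Math. Res. Notices}, (8):395--408, 2001.
\bibitem{DSV} V.~Dotsenko, S.~Shadrin and B.~Vallette. Pre-Lie deformation theory. \emph{Mosc. Math. J.}, 16:505--543, 2016.
\bibitem{Fre} B.~Fresse. On the homotopy of simplicial algebras over an operad. \emph{Trans. Amer. Math. Soc.}, 352:4113--4141, 2000.
\bibitem{GR} D.~Gaitsgory and N.~Rozenblyum. \emph{A study in derived algebraic geometry, Vol.~II}. Amer. Math. Soc., 2017.
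\bibitem{Gul} T.~H.~Gulliksen. A change of ring theorem with applications to Poincar\'e series and intersection multiplicity. \emph{Math. Scand.}, 34:167--183, 1974.
\bibitem{LR} B.~Le Grignou and V.~Roca i Lucio. A new approach to formal moduli problems. arXiv:2306.07227.
\bibitem{DAGX} J.~Lurie. \emph{Derived algebraic geometry X: formal moduli problems}. 2011.
\bibitem{HA} J.~Lurie. \emph{Higher algebra}. 2017.
\bibitem{SAG} J.~Lurie. \emph{Spectral algebraic geometry}. 2018.
\bibitem{OG} J.-M.~Oudom and D.~Guin. On the Lie enveloping algebra of a pre-Lie algebra. \emph{J. K-Theory}, 2:147--167, 2008.
\bibitem{Pri} J.~P.~Pridham. Unifying derived deformation theories. \emph{Adv. Math.}, 224:772--826, 2010.
\bibitem{Tur} J.~M.~Turner. On simplicial commutative algebras with Noetherian homotopy. arXiv:math/0201063.
\bibitem{Ver1} M.~Verstraete. Pre-Lie algebras with divided powers and the Deligne groupoid in positive characteristic. arXiv:2310.20300.
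\bibitem{Ver2} M.~Verstraete. Pre-Lie algebras up to homotopy with divided powers and homotopy of operadic mapping spaces. arXiv:2507.03632.
\end{thebibliography}
\end{document}
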